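\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{lmodern}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathrm N}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf1}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\dto}{\xrightarrow{\mathrm d}}
\newcommand{\pto}{\xrightarrow{\mathbb P}}
\allowdisplaybreaks[1]

\title{A reverse Berry--Esseen inequality for self-normalized sums of independent random variables}
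\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For arbitrary independent random variables $X_1,\ldots,X_n$, write
$S=\sum_iX_i$ and $V^2=\sum_iX_i^2$, and let $\Delta$ be the Kolmogorov
distance between $S/V$ and $\N(0,1)$. We prove that
$\E\sum_i(X_i/V)^4\le C\Delta$ with an absolute constant $C$.
We also show that an explicit functional of the marginal laws is bounded by
$C\Delta$ and gives the exact order of the error for smooth test functions.
These bounds have optimal order. They are a quantitative form of the theorem
of Li, Liu, Shao, Shi and Xu that asymptotic normality forces the maximal term
to be negligible. We weaken the hypothesis of that theorem as well: it is
enough that the two tails of $S/V$ be asymptotically normal on windows
$[y_n,40y_n]$ with $y_n\to\infty$. The proof uses a three-point inequality for
the joint Laplace transform of $(S,V^2)$ and needs no passage to a limit.
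\end{abstract}

\section{Introduction}
Consider independent real random variables $X_1,\ldots,X_n$ and the
statistics
\[
 S=\sum_{i=1}^nX_i,\qquad V=\Bigl(\sum_{i=1}^nX_i^2\Bigr)^{1/2},\qquad T=S/V,
\]
where division by $V=0$ gives zero. We ask how much a given accuracy in the
normal approximation of $T$ restricts the summands.

In the i.i.d.\ case, \citet{GGM1997} showed that $T$ is asymptotically standard
normal exactly when the common law is centered and attracted to the normal
law. \citet{Egorov1996} treated independent symmetric summands.
Without symmetry or a common law, \citet{Shao2018} proved that the conditions
\begin{equation}\label{eq:shao}
 \frac{\max_i|X_i|}{V}\pto0,\qquad
 \sum_i\Bigl(\E\frac{X_i}V\Bigr)^2\to0,\qquad
 \E\frac S{V+\alpha}\to0
\end{equation}
imply $T\dto\N(0,1)$, where the scale $\alpha>0$ is determined by
\begin{equation}\label{eq:alpha}
 \sum_i\E\frac{X_i^2}{\alpha^2+X_i^2}=1.
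\end{equation}
He conjectured the converse. \citet{LLSSX2026} recently proved it for
triangular arrays. Their main theorem says that $T\dto\N(0,1)$ implies the
first condition in \eqref{eq:shao} and, for any median $b^2$ of $V^2$,
\begin{equation}\label{eq:llssx}
 V^2/b^2\pto1,\qquad S/b\dto\N(0,1),\qquad
 \sum_i\P(|X_i|>tb)\to0\quad(t>0).
\end{equation}
Their proof works with subsequential limits and gives no rate.

Most quantitative results go from the summands to $T$, as in the Berry--Esseen
bound of \citet{BBG1996} and the moderate deviation theorem of \citet{JSW2003}.
The closest result in the opposite direction is due to \citet{HW2004}.
For an i.i.d.\ sample from a fixed law in the normal domain of attraction, they
found the leading term of the error and its exact rate, up to terms of order
$n^{-1/2}$, or $n^{-1}$ under Cram\'er's condition. For ordinary sums,
\citet{HB1984} reversed the Berry--Esseen inequality up to an additive term,
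the sum of the squared variances. Such a term is unavoidable there, since a
single normal summand has zero error.

For self-normalized sums we show that no additive term is needed, and that
independence is the only assumption. With $\Delta$ the Kolmogorov distance from
$T$ to $\N(0,1)$,
\[
 \E\sum_i\Bigl(\frac{X_i}V\Bigr)^4\le C\Delta .
\]
The other two quantities in \eqref{eq:shao} are also $O(\Delta)$, and
\eqref{eq:llssx} holds with rates. A second theorem derives the central limit
theorem from normal behavior of the two tails on a single far window, with no
assumption about the center of the distribution.

The proof has two parts. The first shows that normal tails force the summands
to be small. Its plan comes from \citet{LLSSX2026}: use the weights
$e^{sS-tV^2}$ (see also \citealp{DKL2004}), show that both tails are produced by
the same value of $V$, and multiply two transforms of opposite sign.
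We replace their limit representation and entropy estimates by a three-point
inequality and a count of the possible scales of $V$. This gives an argument
for fixed $n$, and we do not use their theorem. The second part expands
$\E f(T)$ when the summands are small. The expansion has the leading term of
\citet{HW2004} and two corrections for unequal means. Its remainder is of
smaller order than the leading term for every configuration of the summands,
so it can be inverted.

\medskip
\noindent\textbf{Notation} Throughout, $Z\sim\N(0,1)$ is independent of the
$X_i$, and $\varphi$, $\Phi$, $\Pb=1-\Phi$ are its density, distribution
function and tail. The letters $C,c$ and the constants in $O(\cdot)$ are
positive and absolute, and their values vary. All of them are computable in
principle, but we do not track them.

\section{Main results}
Let $X_1,\ldots,X_n$ be independent real random variables. For $f\in C^8(\R)$
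let $\|f\|=\max_{0\le j\le8}\sup|f^{(j)}|$. We use the two distances
\[
 \Delta=\sup_y|\P(T\le y)-\Phi(y)|,\qquad
 \Delta^*=\sup_{\|f\|\le1}|\E f(T)-\E f(Z)|.
\]
Equation \eqref{eq:alpha} has a solution, necessarily unique, exactly when
$\sum_i\P(X_i\ne0)>1$. In that case put $a_i=X_i/\sqrt{\alpha^2+X_i^2}$, so that
$\sum_i\E a_i^2=1$, and define
\begin{gather*}
 \mu=\sum_i\E a_i,\qquad \kappa=\sum_i(\E a_i)^2,\qquad
 \gamma=\sum_i\E a_i^3,\qquad \beta=\sum_i\E a_i^4,\\
 \Lambda=\min\{1,\ |\mu|+\kappa+|\gamma|+\beta\}.
\end{gather*}
If there is no solution, put $\Lambda=1$.

\begin{theorem}\label{thm:main}
For every $n$ and all independent $X_1,\ldots,X_n$,
\begin{equation}\label{eq:twosided}
 c\Lambda\le\Delta\le C\Lambda^{1/2},\qquad c\Lambda\le\Delta^*\le C\Lambda .
\end{equation}
Moreover, there is an absolute $\Delta_0>0$ such that, if $\Delta\le\Delta_0$,
then $\alpha$ exists, every median $b^2$ of $V^2$ is positive, and
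\begin{subequations}\label{eq:rates}
\begin{gather}
 \E\sum_i\Bigl(\frac{X_i}V\Bigr)^4+\sum_i\Bigl(\E\frac{X_i}V\Bigr)^2
 +\Bigl|\E\frac S{V+\alpha}\Bigr|\le C\Delta,\label{eq:rates-a}\\
 \E\min\Bigl\{\Bigl(\frac{V^2}{b^2}-1\Bigr)^2,1\Bigr\}
 +\sum_i\E\min\Bigl\{\frac{X_i^4}{b^4},1\Bigr\}\le C\Delta.\label{eq:rates-b}
\end{gather}
\end{subequations}
\end{theorem}

Since $\sum_i(X_i/V)^4\le1$, the bound on the first term of \eqref{eq:rates-a}
holds without the restriction $\Delta\le\Delta_0$. In particular,
\begin{equation}\label{eq:max}
 \E\max_i|X_i/V|^4\le C\Delta .
\end{equation}
Letting $\Delta\to0$ in \eqref{eq:rates} gives \eqref{eq:shao} and
\eqref{eq:llssx}, and hence the main theorem of \citet{LLSSX2026}.
Also, $1=(\sum_i\E a_i^2)^2\le n\beta$, so $\Delta\ge c/n$ for every choice of
$n$ independent variables.

\begin{remark}
Both exponents in the bounds for $\Delta$ are optimal. For i.i.d.\ standard
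normal summands, $\Lambda\ge1/n$ and $\Delta=O(1/n)$; see \citet{DF1987}.
For random signs, $\Lambda=1/n$ and $\Delta$ has order $n^{-1/2}$.
The power four in \eqref{eq:max} cannot be lowered either. Fix $0<t\le1/2$,
let $X_1=\pm t$ with equal probabilities, and let the other summands be
$\N(0,(1-t^2)/(n-1))$. As $n\to\infty$, $\max_i|X_i|/V\pto t$ and
$T\dto X_1+\sqrt{1-t^2}Z$, whose Kolmogorov distance from $Z$ is $O(t^4)$.
\end{remark}

The second theorem uses only the tails of $T$. For $x\ge2$, put
\[
 \varepsilon(x)=\frac{\log^2x}x+\max_{\varsigma=\pm1}\ \sup_{x/10\le y\le4x}
 \Bigl|\frac{\P(\varsigma T>y)}{\Pb(y)}-1\Bigr|.
\]

\begin{theorem}\label{thm:window}
There is an absolute $\varepsilon_0>0$ with the following property.
If $\varepsilon(x)\le\varepsilon_0$ for some $x\ge2$, then $\alpha$ exists and
\begin{equation}\label{eq:window}
 \sum_i\E\min\Bigl\{\Bigl(\frac{xX_i}\alpha\Bigr)^4,1\Bigr\}\le C\varepsilon(x),
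 \qquad \Lambda\le C\sqrt{\varepsilon(x)} .
\end{equation}
\end{theorem}

For a triangular array, a subscript $n$ refers to the $n$th row.

\begin{corollary}\label{cor:array}
For a triangular array with independent entries in each row, the following are
equivalent:
\begin{enumerate}
\item[(i)] $T_n\dto\N(0,1)$;
\item[(ii)] $\Lambda_n\to0$;
\item[(iii)] for some sequence $y_n\to\infty$, both $\P(T_n>y)/\Pb(y)$ and
$\P(T_n<-y)/\Pb(y)$ tend to one uniformly in $y\in[y_n,40y_n]$.
\end{enumerate}
They also hold if $T_n\dto W$ and $\P(W>y)\sim\P(W<-y)\sim\Pb(y)$ as
$y\to\infty$. Thus such a limit $W$ must be standard normal.
\end{corollary}

\begin{remark}
One tail does not suffice. Let $Z^+=\max(Z,0)$, $X_{n,1}=-1/(1+Z^+)$, and
$X_{n,i}=1/(n-1)$ for $2\le i\le n$. Then $T_n\to Z^+$, whose right tail is
exactly normal, but $|X_{n,1}|/V_n\to1$.
\end{remark}

\section{Proofs of the main results}

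\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
We first study the case of small $\Lambda$. Theorem~\ref{thm:window}, whose
proof does not use this subsection, will show that this case suffices.

Suppose that $\Lambda\le\Lambda_0$, a sufficiently small absolute constant,
and rescale so that $\alpha=1$. Put
\begin{gather*}
 Y_i=X_i\ind_{\{|X_i|\le1\}},\qquad m_i=\E Y_i,\qquad v_i=\E Y_i^2,\qquad
 N=\sum_i\ind_{\{|X_i|>1\}},\\
 A=\sum_iY_i,\qquad Q=\sum_iY_i^2,\qquad A_i=A-Y_i,\qquad Q_i=Q-Y_i^2,
\end{gather*}
and $\tau=\sum_i\E a_i\,\E a_i^2$. Note that
$|\tau|\le\sqrt{\kappa\beta}\le\kappa+\beta$.

\begin{lemma}\label{lem:trunc}
In this setting,
\begin{gather}
 \E N+\sum_i\E Y_i^4\le4\beta,\qquad \sum_iv_i^2\le4\beta,\qquad
 \sum_i(\E|Y_i|^3)^2\le C\beta^{3/2},\label{eq:t1}\\
 \sum_im_i=O(\Lambda),\qquad\sum_iv_i=1+O(\beta),\qquad
 \sum_i\E Y_i^3=O(\Lambda),\label{eq:t2}\\
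 \sum_im_i^2=\kappa+O(\Lambda^{5/4}),\qquad
 \sum_im_iv_i=\tau+O(\Lambda^{5/4}),\label{eq:t3}\\
 \E(Q-1)^2\le C\beta,\qquad \E e^{|A|+Q}\le C,\qquad
 \P(Q\le\tfrac12)\le\P(Q_i\le\tfrac12)\le C\beta^4.\label{eq:t4}
\end{gather}
\end{lemma}

\begin{proof}
We have $\min(X_i^4,1)\le4a_i^4$ and $|Y_i|\le\sqrt2|a_i|$. Also
$\E a_i^2\le\sqrt\beta$, so
$\sum_i(\E|a_i|^3)^2\le\sum_i\E a_i^2\,\E a_i^4\le\beta^{3/2}$.
This gives \eqref{eq:t1}. Treating $|X_i|\le1$ and $|X_i|>1$ separately, we find
\[
 |Y_i-a_i-\tfrac12a_i^3|+|Y_i^2-a_i^2|+|Y_i^3-a_i^3|\le Ca_i^4 ,
\]
which gives \eqref{eq:t2}. It also shows that the vectors $(m_i)$ and $(v_i)$
are within $C\beta^{3/4}$, in Euclidean norm, of $(\E a_i)$ and $(\E a_i^2)$.
The latter two have norms at most $\Lambda^{1/2}$, and \eqref{eq:t3} follows.

The first bound in \eqref{eq:t4} follows from \eqref{eq:t1} and \eqref{eq:t2}.
The second follows from $\E e^{\pm Y_i+Y_i^2}\le e^{\pm m_i+Cv_i}$.
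Finally, $\E Q_i\ge3/4$, and $e^{-u}\le1-u+u^2/2$ for $u\ge0$. Hence
$\P(Q_i\le1/2)\le\exp(-t/4+2t^2\beta)$ for $t>0$. Take $t=1/(16\beta)$.
\end{proof}

Let $\mathcal G$ be the class of $g\in C^8(\R^2)$ that vanish for $q\le0$ and
whose partial derivatives of orders $0,\ldots,8$ are bounded at $(s,q)$ by
$(1+|s|)^8$. Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1/4]$ and
to $1$ on $[1/2,\infty)$. For $|a|\le1$, define
\[
 \psi_f(a)=\E f\bigl(a+\sqrt{1-a^2}\,Z\bigr).
\]
The following expansion is proved in Section~\ref{sec:expansion}.

\begin{proposition}\label{prop:expansion}
Suppose that $\alpha=1$ and $\Lambda\le\Lambda_0$. Then
\begin{equation}\label{eq:first-order}
 |\E g(A,Q)-\E g(Z,1)|\le C\Lambda\qquad(g\in\mathcal G),
\end{equation}
and, uniformly over $\|f\|\le1$,
\begin{equation}\label{eq:expansion}
 \E f(T)-\E f(Z)=\sum_i\E\{\psi_f(a_i)-\psi_f(0)\}
 +\frac\tau2\E f'(Z)-\frac\kappa2\E f''(Z)+O(\Lambda^{5/4}).
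\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1: the lower bounds for small $\Lambda$.}
Put $\delta=\min(\Delta,\Delta^*)$ and
$G(\theta)=e^{\theta^2/2}\E e^{\ii\theta T}-1$. For $0<\theta\le1$, apply
\eqref{eq:expansion} to the real and imaginary parts of $e^{\ii\theta y}$.
This gives
\[
 G(\theta)=\sum_i\E\bigl(e^{\ii\theta a_i+\theta^2a_i^2/2}-1\bigr)
 +\frac{\ii\theta\tau}2+\frac{\theta^2\kappa}2+O(\Lambda^{5/4}).
\]
For $|u|\le1$, we have $e^{u^2/2}\cos u=1-u^4/12+O(u^6)$ and
$e^{u^2/2}\sin u=u+u^3/3+O(u^4)$. Therefore
\begin{align}
 \operatorname{Re}G(\theta)&=\tfrac12\theta^2\kappa-\tfrac1{12}\theta^4\beta
   +O(\theta^6\beta+\Lambda^{5/4}),\label{eq:re}\\
 \operatorname{Im}G(\theta)&=\theta\mu+\tfrac13\theta^3\gamma
   +O(\kappa+\beta+\Lambda^{5/4}).\label{eq:im}
\end{align}
By \eqref{eq:re}, there is an absolute $\theta_0\in(0,1]$ such that
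\begin{equation}\label{eq:beta-isolated}
 4\operatorname{Re}G(\theta/2)-\operatorname{Re}G(\theta)
 \ge\tfrac1{32}\theta^4\beta-C\Lambda^{5/4}\qquad(0<\theta\le\theta_0).
\end{equation}
Fix a smooth probability density $w$ supported in $[\theta_0/2,\theta_0]$, and
let $w_k$ be its $k$th moment. For $j=1,2$,
\[
 \int G(\theta/j)w(\theta)\,d\theta=\E f_j(T)-\E f_j(Z),\qquad
 f_j(y)=\int e^{\theta^2/(2j^2)+\ii\theta y/j}w(\theta)\,d\theta .
\]
Each $f_j$ is a fixed Schwartz function. These two integrals are thus bounded
by $\Delta\int|f_j'|$ and by $C\Delta^*$, and hence by $C\delta$.

Integrating \eqref{eq:beta-isolated} against $w$ gives
$\beta\le C(\delta+\Lambda^{5/4})$. Then \eqref{eq:re} gives the same bound for
$\kappa$. By \eqref{eq:im}, the same bound holds for $|w_1\mu+w_3\gamma/3|$ and
$|w_1\mu/2+w_3\gamma/24|$, and therefore for $|\mu|$ and $|\gamma|$.
Thus $\Lambda\le C\delta+C\Lambda^{5/4}$. It follows that $\Lambda\le C\delta$
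whenever $\Lambda\le\Lambda_1$, for some absolute $\Lambda_1\in(0,\Lambda_0]$.

\medskip\noindent\textbf{Step 2: the lower bounds in general.}
By Theorem~\ref{thm:window}, there is an absolute $\varepsilon_1>0$ such that
$\varepsilon(x)\le\varepsilon_1$ implies $\Lambda\le\Lambda_1$. Fix $x\ge2$ with
$x^{-1}\log^2x\le\varepsilon_1/2$. Since
$\varepsilon(x)\le\varepsilon_1/2+\Delta/\Pb(4x)$, the inequality
$\Lambda>\Lambda_1$ forces $\Delta\ge c$. Smoothing the indicator of a half-line
over a length $h\le1$ gives $\Delta\le Ch^{-8}\Delta^*+h$, so it also forces
$\Delta^*\ge c$. As $\Lambda\le1$, both lower bounds in \eqref{eq:twosided} follow.

\medskip\noindent\textbf{Step 3: the upper bounds.}
These are trivial for $\Lambda>\Lambda_0$, so assume $\Lambda\le\Lambda_0$.
Let $\|f\|\le1$. The function $u(s,q)=\E f(s+\sqrt qZ)$ satisfies
$\partial_qu=\frac12\partial_s^2u$. Its partial derivatives up to order four
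are therefore bounded by one for $q\ge0$. Taylor's formula for
$\psi_f(a)=u(a,1-a^2)$ gives
\[
 \psi_f(a)-\psi_f(0)=a\,\E f'(Z)-\tfrac13a^3\,\E f'''(Z)+O(a^4).
\]
Together with \eqref{eq:expansion}, this proves $\Delta^*\le C\Lambda$.

The bound for $\Delta$ is a routine application of \citet[Theorem~2.1]{CS2007},
which implies the following. Let $W=\sum_i\xi_i$, where $\xi_i$ is a centered
function of $X_i$ and $\E W^2=1$. Let $D$ be a function of $X_1,\ldots,X_n$, and
let $D_i$ be a function of $(X_j)_{j\ne i}$. Then
\begin{equation}\label{eq:chenshao}
 \sup_y|\P(W+D\le y)-\Phi(y)|
 \le6.1\sum_i\E|\xi_i|^3+\E|WD|+\sum_i\E|\xi_i(D-D_i)|.
\end{equation}
Put $m=\E A=O(\Lambda)$, $\sigma^2=\operatorname{Var}A=1+O(\Lambda)$,
$\xi_i=(Y_i-m_i)/\sigma$ and $h(q)=\max(q,1/2)^{-1/2}$. The function $h$ is
bounded and Lipschitz. Outside an event of probability $O(\beta)$, we have
$T=Ah(Q)=W+D$ with $D=W(\sigma h(Q)-1)+mh(Q)$. Define $D_i$ in the same way from
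$W-\xi_i$ and $Q_i$. Then
\begin{align*}
 |D|&\le C|W|(\Lambda+|Q-1|)+C\Lambda,\\
 |D-D_i|&\le C|\xi_i|(\Lambda+|Q_i-1|+Y_i^2)+C(1+|W-\xi_i|)Y_i^2 .
\end{align*}
Lemma~\ref{lem:trunc} gives $\E W^4\le C$, $\E|Q_i-1|\le C\sqrt\beta$ and
$\sum_i\E|Y_i|^3\le C\sqrt\beta$. By independence and the Cauchy--Schwarz
inequality, each term on the right of \eqref{eq:chenshao} is $O(\Lambda^{1/2})$.

\medskip\noindent\textbf{Step 4: the bounds \eqref{eq:rates}.}
Choose $\Delta_0$ so that $\Delta\le\Delta_0$ implies $\Lambda\le\Lambda_0$.
It is enough to bound each term by $C\Lambda$. The first is handled by
Lemma~\ref{lem:trunc} and
\[
 \sum_i(X_i/V)^4\le N+\ind_{\{Q\le1/2\}}+4\sum_iY_i^4 .
\]
The vector $(X_i/V-Y_i)_i$ has Euclidean norm at most $|Q-1|$ if $N=0$, and at
most $2+|Q-1|$ otherwise. Hence
\[
 \Bigl\{\sum_i(\E(X_i/V))^2\Bigr\}^{1/2}
 \le\Bigl(\sum_im_i^2\Bigr)^{1/2}+2\E N+\E|Q-1|\le C\Lambda^{1/2}.
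\]
Next, $g(s,q)=s\chi(q)/(1+\sqrt q)$ is a constant multiple of a member of
$\mathcal G$, and $\E g(Z,1)=0$. Since $|S|/(V+1)\le|A|+N$,
\[
 \Bigl|\frac S{V+1}-g(A,Q)\Bigr|\le(2|A|+1)N+2|A|\ind_{\{Q\le1/2\}} .
\]
We have $\E(|A|N)=\sum_i\E|A_i|\,\P(|X_i|>1)\le C\beta$. Thus \eqref{eq:t4} and
\eqref{eq:first-order} complete the proof of \eqref{eq:rates-a}.

Finally, $\E\min\{(V^2-1)^2,1\}\le\E N+\E(Q-1)^2\le C\beta$. By Markov's
inequality, every median satisfies $|b^2-1|\le C\sqrt\beta\le1/2$.
These two bounds and \eqref{eq:t1} give \eqref{eq:rates-b}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}
Write $\varepsilon=\varepsilon(x)$. The main step is the following proposition,
proved in Section~\ref{sec:tails}.

\begin{proposition}\label{prop:tilt}
If $\varepsilon\le\varepsilon_0$, there is a deterministic $r>0$ such that
\[
 L_\pm:=\E e^{\pm rS-r^2V^2/2}\ge1-C\varepsilon,\qquad
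 \E\bigl[r^2V^2e^{rS-r^2V^2/2}\bigr]\ge x^2/2 .
\]
\end{proposition}

We multiply the two transforms, as in \citet[Lemma~5.1]{LLSSX2026}, and keep
track of the loss in each factor.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Taking $\varepsilon_0$ small ensures that $x$ is large. Put $U_i=rX_i$ and
\[
 c_i=\E\bigl[e^{-U_i^2/2}\cosh U_i\bigr],\qquad
 d_i=\E\bigl[e^{-U_i^2/2}\sinh U_i\bigr],
\]
so that $L_\pm=\prod_i(c_i\pm d_i)$, with positive factors. The function
$1-e^{-u^2/2}\cosh u$ is positive for $u\ne0$, is asymptotic to $u^4/12$ at
zero, and tends to one at infinity. Hence $1-c_i\ge c\,\E\min(U_i^4,1)$. Now
\[
 1-C\varepsilon\le L_+L_-=\prod_i(c_i^2-d_i^2)
 \le\exp\Bigl\{-\sum_i(1-c_i^2+d_i^2)\Bigr\}\le1 ,
\]
and therefore
\begin{equation}\label{eq:loss}
 \sum_i(1-c_i)+\sum_id_i^2+\sum_i\E\min(U_i^4,1)\le C\varepsilon .
\end{equation}
In particular, $c_i+d_i\ge1/2$. Since $L_+\le1/L_-$, we also have
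$\log L_+=O(\varepsilon)$. Expanding $\sum_i\log(c_i+d_i)$ and using
\eqref{eq:loss} gives $\sum_id_i=O(\varepsilon)$.

The last assertion of Proposition~\ref{prop:tilt} yields
\[
 \frac{x^2}2\le L_+\sum_i\frac{\E[U_i^2e^{U_i-U_i^2/2}]}{c_i+d_i}
 \le C\sum_i\E\frac{U_i^2}{1+U_i^2}.
\]
The last sum therefore exceeds one. Thus $\alpha$ exists and $B:=r\alpha>1$.
From $B^2+U_i^2\le B^2(1+U_i^2)$ and \eqref{eq:alpha} we then get $B^2\ge cx^2$.
Since $xX_i/\alpha=xU_i/B$, the first bound in \eqref{eq:window} follows from
\eqref{eq:loss}.

We have $a_i=U_i/\sqrt{B^2+U_i^2}$, so $\beta\le C\varepsilon$ and
$|\gamma|\le\sqrt\beta\le C\sqrt\varepsilon$. Moreover,
\[
 \bigl|a_i-B^{-1}e^{-U_i^2/2}\sinh U_i\bigr|\le C|a_i|\min(U_i^2,1).
\]
Indeed, if $|U_i|\le1$, the left side is $O(|U_i|^3/B)$ and
$|U_i|/B\le\sqrt2|a_i|$. If $|U_i|>1$, then $B^{-1}\le\sqrt2|a_i|$.
The Cauchy--Schwarz inequality, $\sum_i\E a_i^2=1$ and \eqref{eq:loss} now give
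$\sum_i|\E a_i-d_i/B|\le C\sqrt\varepsilon$. Hence $|\mu|\le C\sqrt\varepsilon$
and $\kappa\le C\varepsilon$, which completes the proof.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:array}}
\begin{proof}
Since $\Phi$ is continuous, (i) is equivalent to $\Delta_n\to0$, and hence to
(ii) by Theorem~\ref{thm:main}. If $\Delta_n\to0$, then (iii) holds for any
$y_n\to\infty$ with $\Delta_n/\Pb(40y_n)\to0$. Conversely, (iii) gives
$\varepsilon_n(10y_n)\to0$, and Theorem~\ref{thm:window} gives (ii).

Suppose that $T_n\dto W$. For each $h>0$ and all large $n$, uniformly in $y$,
\[
 \P(\varsigma W>y+h)-h\le\P(\varsigma T_n>y)\le\P(\varsigma W>y-h)+h .
\]
Letting $h\downarrow0$, we obtain for each fixed $x\ge2$
\[
 \limsup_n\varepsilon_n(x)\le\frac{\log^2x}x+\max_{\varsigma=\pm1}\sup_{y\ge x/20}
 \Bigl|\frac{\P(\varsigma W>y)}{\Pb(y)}-1\Bigr|.
\]
The right side tends to zero as $x\to\infty$, so Theorem~\ref{thm:window}
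gives (ii).
\end{proof}

\section{Proof of Proposition~\ref{prop:expansion}}\label{sec:expansion}
We use the notation of Section~\ref{sec:proof-main}. The first lemma treats the
truncated summands. Let $\mathcal L=\partial_q+\frac12\partial_s^2$.

\begin{lemma}\label{lem:smooth}
Every $g\in\mathcal G$ satisfies \eqref{eq:first-order} and
\begin{equation}\label{eq:smooth}
\begin{aligned}
 \E g(A,Q)-\E g(Z,1)
 &=\sum_i\E\{g(Z+Y_i,1+Y_i^2)-g(Z,1)\}-\E(\mathcal Lg)(Z,1)\\
 &\quad-\frac12\sum_i\E\bigl((m_i\partial_s+v_i\mathcal L)^2g\bigr)(Z,1)
 +O(\Lambda^{5/4}).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
We begin with exponentials. Let $\zeta,\omega$ be complex, with
$\operatorname{Re}\zeta=\pm1$ and $\operatorname{Re}\omega=1$. Put
\begin{gather*}
 \rho=|\zeta|+|\omega|,\qquad\theta=\rho\Lambda^{1/4},\qquad
 \lambda=\omega+\zeta^2/2,\\
 z_i=\E e^{\zeta Y_i+\omega Y_i^2}-1,\qquad z_i'=m_i\zeta+v_i\lambda,\qquad
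 R=\sum_iz_i-\lambda-\frac12\sum_i(z_i')^2 .
\end{gather*}
Then $\E e^{\zeta Z+\omega}=e^\lambda$ and $|e^\lambda|\le e^{3/2}$.
For $k\le4$, the $k$th derivative of $e^{\zeta y+\omega y^2}$ is $O(\rho^k)$ on
$[-1,1]$. Taylor's formula gives
\[
 z_i-z_i'=O(\rho^3\E|Y_i|^3),\qquad
 z_i-z_i'=(\zeta\omega+\zeta^3/6)\E Y_i^3+O(\rho^4\E Y_i^4).
\]
By Lemma~\ref{lem:trunc}, with $\|\cdot\|_2$ the Euclidean norm,
\[
 \|z'\|_2=O(\theta^2),\qquad\|z-z'\|_2=O(\theta^3),\qquad
 \sum_iz_i-\lambda=O(\theta^4),\qquad R=O(\theta^4).
\]
We claim that
\begin{equation}\label{eq:exponential}
 \E e^{\zeta A+\omega Q}=e^\lambda(1+R)+O(\theta^5),\qquad
 \E e^{\zeta A+\omega Q}=e^\lambda+O(\theta^4).
\end{equation}
If $\theta$ is below a small absolute constant, then $\|z\|_2\le C\theta^2\le1/2$
and
\[
 \sum_i\log(1+z_i)=\sum_iz_i-\frac12\sum_iz_i^2+O(\|z\|_2^3)
 =\lambda+R+O(\theta^5).
\]
Exponentiating gives the claim. For larger $\theta$, it follows from
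$R=O(\theta^4)$ and the bound $|\E e^{\zeta A+\omega Q}|\le C$ in \eqref{eq:t4}.

Now let $g\in\mathcal G$. The function $h(s,q)=g(s,q)e^{-q}/\cosh s$ and its
derivatives up to order eight have $L^2(\R^2)$ norms at most $C$. By
Plancherel's theorem and the Cauchy--Schwarz inequality,
$\int(1+|u|)^5|\widehat h(u)|\,du\le C$. Fourier inversion for $h$ thus gives
\[
 g(s,q)=\int e^{\zeta s+\omega q}\,\pi(d\zeta,d\omega),\qquad
 \int\rho^5\,d|\pi|\le C,
\]
for a complex measure $\pi$ on
$\{\operatorname{Re}\zeta=\pm1,\ \operatorname{Re}\omega=1\}$.
Integrate \eqref{eq:exponential} against $\pi$. Multiplication by $\zeta$ and
$\lambda$ corresponds to applying $\partial_s$ and $\mathcal L$ to $g$, and
\[
 \int e^\lambda z_i\,d\pi=\E\{g(Z+Y_i,1+Y_i^2)-g(Z,1)\}.
\]
This proves \eqref{eq:smooth} and \eqref{eq:first-order}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expansion}]
It remains to prove \eqref{eq:expansion}. Put $F(s,q)=f(s/\sqrt q)$ for $q>0$
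and $F(s,0)=f(0)$. For $y\in\R$, let
\[
 g_y(s,q)=\chi(q)F(s+y,q+y^2),
\]
with value zero for $q\le0$. For $q\ge1/4$, the function $(s+y)/\sqrt{q+y^2}$
and its derivatives in $(s,q)$ up to order eight are $O(1+|s|)$, uniformly in
$y$. Hence $cg_y\in\mathcal G$ for an absolute $c$. Also
\begin{equation}\label{eq:gy}
 \E g_y(Z,1)=\E g_0(Z+y,1+y^2)=\psi_f\bigl(y/\sqrt{1+y^2}\bigr).
\end{equation}

We evaluate \eqref{eq:smooth} for $g_0$. For $q>1/2$,
\[
 \E g_0(\sqrt qZ,q)=\E f(Z),\qquad
 \E(\partial_sg_0)(\sqrt qZ,q)=q^{-1/2}\E f'(Z).
\]
Gaussian integration by parts gives
$\frac d{dq}\E g(\sqrt qZ,q)=\E(\mathcal Lg)(\sqrt qZ,q)$ for the functions in
question. At $(Z,1)$, the expectations of $\mathcal Lg_0$ and $\mathcal L^2g_0$
therefore vanish, and that of $\mathcal L\partial_sg_0$ is $-\frac12\E f'(Z)$.
That of $\partial_s^2g_0$ is $\E f''(Z)$. By \eqref{eq:t3}, \eqref{eq:t4} and
\eqref{eq:gy},
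\begin{equation}\label{eq:small-part}
\begin{aligned}
 \E F(A,Q)-\E f(Z)&=\sum_i\E\bigl[\{\psi_f(a_i)-\psi_f(0)\}\ind_{\{|X_i|\le1\}}\bigr]\\
 &\quad+\frac\tau2\E f'(Z)-\frac\kappa2\E f''(Z)+O(\Lambda^{5/4}).
\end{aligned}
\end{equation}

To restore the large summands, set
\[
 J_i=\{F(A_i+X_i,Q_i+X_i^2)-F(A_i,Q_i)\}\ind_{\{|X_i|>1\}} .
\]
If $N\le1$, then $f(T)-F(A,Q)=\sum_iJ_i$. Otherwise the two sides differ by at
most $2+2N\le3N(N-1)$. Since $\E N(N-1)\le(\E N)^2\le16\beta^2$,
\begin{equation}\label{eq:large-part}
 \E f(T)-\E F(A,Q)=\sum_i\E J_i+O(\Lambda^2).
\end{equation}
The mean value theorem gives $|g_y(A,Q)-g_y(A_i,Q_i)|\le C(2+|A|)^8|Y_i|$.
By Lemma~\ref{lem:trunc}, the expectation of this bound is at most
$Cv_i^{1/2}\le C\Lambda^{1/4}$. Using \eqref{eq:t4}, \eqref{eq:first-order} and
\eqref{eq:gy}, we obtain, uniformly in $i$ and $y$,
\[
 \E F(A_i+y,Q_i+y^2)=\psi_f\bigl(y/\sqrt{1+y^2}\bigr)+O(\Lambda^{1/4}).
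\]
As $X_i$ is independent of $(A_i,Q_i)$, it follows that
\[
 \sum_i\E J_i=\sum_i\E\bigl[\{\psi_f(a_i)-\psi_f(0)\}\ind_{\{|X_i|>1\}}\bigr]
 +O(\Lambda^{1/4}\E N).
\]
Combining this with \eqref{eq:small-part}, \eqref{eq:large-part} and
$\E N\le4\Lambda$ proves \eqref{eq:expansion}.
\end{proof}

\section{Proof of Proposition~\ref{prop:tilt}}\label{sec:tails}
Throughout this section, $x$ exceeds a sufficiently large absolute constant.
Define
\[
 K(s,t)=\log\E e^{sS-tV^2}\quad(s\in\R,\ t>0),\qquad K(0,0)=0 .
\]
This is finite, because $su-tu^2$ is bounded above in $u$.

The first two lemmas use only independence. The next one takes the place of the
entropy comparison in \citet{LLSSX2026}. Its scalar form is a two-point
relative of the inequality $e^{u-u^2/6}\le1+u+u^2/3$ of \citet{Delyon2009}.

\begin{lemma}\label{lem:three}
If $t>0$ or $(s,t)=(0,0)$, then for every $\ell\in\R$,
\begin{equation}\label{eq:three}
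 2K\bigl(s+\ell,t+\tfrac56\ell^2\bigr)+K\bigl(s-2\ell,t+\tfrac43\ell^2\bigr)
 \le3K(s,t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $u\in\R$ and put $p_0=e^{u-5u^2/6}$, $p_1=e^{-2u-4u^2/3}$ and
$p_\theta=(1-\theta)p_0+\theta p_1$. We show that $p_{1/3}\le1$.
The function $h(\theta)=p_\theta\log p_\theta$ has
$h''(\theta)=(p_0-p_1)^2/p_\theta$. The kernel
$k(\theta)=\frac13\min(2\theta,1-\theta)$ on $[0,1]$ has mass $1/9$ and center
of mass $4/9$. By Jensen's inequality,
\begin{align*}
 \tfrac23h(0)+\tfrac13h(1)-h(\tfrac13)
 &=\int_0^1k(\theta)h''(\theta)\,d\theta\ge\frac{(p_0-p_1)^2}{5p_0+4p_1}\\
 &\ge\tfrac23u(p_0-p_1)-\tfrac19u^2(5p_0+4p_1)
 =\tfrac23h(0)+\tfrac13h(1).
\end{align*}
Hence $h(1/3)\le0$, that is, $\frac23p_0+\frac13p_1\le1$.
Take $u=\ell X_i$, multiply by $e^{sX_i-tX_i^2}$, and take expectations.
The weighted arithmetic--geometric mean inequality then gives \eqref{eq:three}
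for the single variable $X_i$. Summing over $i$ completes the proof.
\end{proof}

The second lemma shows that only polynomially many scales of $V$ matter when
$|T|$ is near $x$.

\begin{lemma}\label{lem:scales}
There is a deterministic set $\mathcal V$, the union of at most $3x^2$ intervals
of the form $[w,x^2w]$ with $w>0$, such that
\[
 \P(x/2\le|T|\le2x,\ V\notin\mathcal V)\le4e^{-x^2}.
\]
\end{lemma}

\begin{proof}
Let $E=\{x/2\le|T|\le2x\}$. We may assume that $\P(E)>e^{-x^2}$.
Since $V>0$ on $E$, the number $\inf\{v:\P(E,V\le v)\ge e^{-x^2}\}$ is positive
and finite. Rescale so that it equals one. Then
\begin{equation}\label{eq:quantile}
 \P(E,V<1)\le e^{-x^2}\le\P(E,V\le1).
\end{equation}
By independence,
\[
 \sum_i\P(|X_i|>1)\le-\log\P(V\le1)\le x^2,\qquad
 \sum_i\E(1-e^{-X_i^2})\le-\log\E e^{-V^2}\le x^2+1 .
\]
The second bound implies $\sum_i\E\min(X_i^2,1)\le2x^2$.
With the present scaling, put $A=\sum_iX_i\ind_{\{|X_i|\le1\}}$ and
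$N=\sum_i\ind_{\{|X_i|>1\}}$. Since $e^u\le1+u+u^2$ for $|u|\le1$, we have
$\E e^{\pm(A-\E A)}\le e^{2x^2}$. Thus
$\P(|A-\E A|>4x^2)\le2e^{-2x^2}<e^{-x^2}$.
On $E\cap\{V\le1\}$ we have $|A|=|S|\le2x$, so \eqref{eq:quantile} forces
$|\E A|\le5x^2$. Also $\E e^N\le e^{(e-1)x^2}$. Therefore
\begin{equation}\label{eq:good}
 \P(|A|>9x^2)\le e^{-x^2},\qquad\P(N>3x^2)\le e^{-x^2}.
\end{equation}

Let $I_j=(x^{2j},x^{2j+2}]$ for $j\ge0$. For $j\ge1$, put
$\lambda_j=\sum_i\P(|X_i|\in I_{j-1}\cup I_j)$, so that $\sum_j\lambda_j\le2x^2$.
Suppose that $E$ occurs, $|A|\le9x^2$, $N\le3x^2$, and $V\in I_j$ with $j\ge1$.
The sum of the $X_i$ with $|X_i|\le x^{2j-2}$ has absolute value at most
$9x^2+3x^{2j}\le12V$. The other $X_i$ satisfy $|X_i|\in I_{j-1}\cup I_j$, and
their sum has absolute value at least $(x/2-12)V\ge xV/3$.
By the Cauchy--Schwarz inequality, there are at least $k=\lceil x^2/9\rceil$ of
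them. This has probability at most $\lambda_j^k/k!$, and
\begin{equation}\label{eq:inactive}
 \sum_{j:\lambda_j\le1}\frac{\lambda_j^k}{k!}\le\frac{2x^2}{k!}\le e^{-x^2}.
\end{equation}
Let $\mathcal V$ be the union of $[1,x^2]$ and the closures of the at most
$2x^2$ intervals $I_j$ with $\lambda_j>1$. The lemma follows from
\eqref{eq:quantile}--\eqref{eq:inactive}.
\end{proof}

From now on assume $\varepsilon=\varepsilon(x)\le\varepsilon_0$. In particular,
\begin{equation}\label{eq:tail}
 \P(\varsigma T>y)\le e^{-y^2/2}\qquad(x/10\le y\le4x,\ \varsigma=\pm1).
\end{equation}
Partition $J=(x-\log x,x+\log x]$ into at most $3x\log x$ intervals $(y,y']$ of
length at most $1/x$. Partition $\mathcal V$ into at most $Cx^4\log x$ Borel
sets, each contained in an interval $[v,(1+x^{-2})v]$. A \emph{cell} with
parameters $(\varsigma,y,v)$ is the event that $\varsigma T$ lies in the given
interval and $V$ lies in the given set. There are at most $Cx^5\log^2x$ cells.
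Call a cell \emph{heavy} if its probability is at least $x^{-7}e^{-y^2/2}$.

On a cell, $|S-\varsigma yv|\le4v/x$ and $0\le V^2-v^2\le3v^2/x^2$.
Restricting the expectation to a heavy cell therefore gives
\begin{equation}\label{eq:cell}
 K(s,t)\ge\varsigma syv-tv^2-\frac{y^2}2-8\log x
 \qquad(|s|\le2x/v,\ 0<t\le2x^2/v^2).
\end{equation}
We need a matching upper bound on the parabola $t=s^2/2$.

\begin{lemma}\label{lem:parabola}
Suppose that there is a heavy cell with parameters $(1,y,1)$. Then
\[
 K(s,s^2/2)\le3\log x\qquad(0.3x\le s\le1.1x).
\]
\end{lemma}

\begin{proof}
We split the expectation of $M=e^{sS-s^2V^2/2}$ according to the value of $T$.
Apply \eqref{eq:three} at $(0,0)$ with $\ell=-3s/4$, and then \eqref{eq:cell}:
\[
 K\bigl(\tfrac32s,\tfrac34s^2\bigr)\le-2K\bigl(-\tfrac34s,\tfrac{15}{32}s^2\bigr)
 \le\tfrac32sy+\tfrac{15}{16}s^2+y^2+16\log x\le4x^2 .
\]
H\"older's inequality and \eqref{eq:tail} give
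\[
 \E[M;T>4x]\le(e^{4x^2})^{2/3}(e^{-8x^2})^{1/3}=1 .
\]
Since $M\le e^{T^2/2}$, integration by parts and \eqref{eq:tail} give
$\E[M;x/10<T\le4x]\le1+8x^2$. On $\{T\le x/10\}$, the exponent $sV(T-sV/2)$ is
at most $x^2/200$, and it is nonpositive if $V>2/3$. Altogether,
\begin{equation}\label{eq:split}
 e^{K(s,s^2/2)}\le3+8x^2+e^{x^2/200}\,\P(V\le2/3).
\end{equation}
In particular, $K(x,x^2/2)\le x^2/100$. Now apply \eqref{eq:three} at
$(x,x^2/2)$ with $\ell=x/2$, and use \eqref{eq:cell} again:
\[
 K\bigl(0,\tfrac56x^2\bigr)\le\tfrac3{100}x^2-2K\bigl(\tfrac32x,\tfrac{17}{24}x^2\bigr)
 \le\bigl(\tfrac3{100}-\tfrac7{12}\bigr)x^2+O(x\log x)\le-\tfrac12x^2 .
\]
By Markov's inequality, $\P(V\le2/3)\le e^{10x^2/27-x^2/2}=e^{-7x^2/54}$.
The right side of \eqref{eq:split} is thus at most $4+8x^2\le x^3$.
\end{proof}

We can now show that the two tails come from the same value of $V$.

\begin{lemma}\label{lem:same-scale}
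If two heavy cells have parameters $(1,y,v)$ and $(-1,z,v')$, then
\[
 |v'/v-1|\le Cx^{-2}\log x .
\]
\end{lemma}

\begin{proof}
After rescaling and, if necessary, changing the signs of all $X_i$, we may
assume that $v=1$ and $v'=w\le1$. Put
\[
 s=\frac{2y-zw}{2+w^2},\qquad\ell=\frac{3(y+zw)}{5+4w^2}.
\]
Since $y$ and $z$ are within $\log x$ of $x$, we have $0.3x\le s\le1.1x$ and
$0<\ell\le0.8x$. Apply \eqref{eq:three} at $(s,s^2/2)$. Bound its right side by
Lemma~\ref{lem:parabola}. On its left side, use \eqref{eq:cell} with the
positive cell for the first term and with the negative cell for the second.
This gives
\[
 s(2y-zw)-\frac{2+w^2}2s^2+2\ell(y+zw)-\frac{5+4w^2}3\ell^2-y^2-\frac{z^2}2
 \le33\log x .
\]
For our choice of $s$ and $\ell$, the left side equals
\[
 \frac{3(y+zw)^2}{5+4w^2}-\frac{(z+yw)^2}{2+w^2}
 =\frac{1-w^2}{2+w^2}\Bigl\{\frac{(y+zw)^2}{5+4w^2}+y^2-z^2\Bigr\}.
\]
The expression in braces is at least $y^2/9-4x\log x\ge x^2/10$.
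Hence $1-w^2\le Cx^{-2}\log x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tilt}]
Fix a sign $\varsigma$, and put $e_x(y)=e^{xy-x^2/2}$ and
$\overline F(y)=\P(\varsigma T>y)$. Writing $y_\pm=x\pm\log x$, we have
\[
 \E[e_x(\varsigma T);\varsigma T\in J]
 =e_x(y_-)\overline F(y_-)-e_x(y_+)\overline F(y_+)
 +x\int_Je_x(y)\overline F(y)\,dy .
\]
Since $e_x(y)\Pb(y)\le\varphi(y-x)/y$, replacing $\overline F$ by $\Pb$ changes
the right side by $O(\varepsilon)$. After this replacement it equals
$\P(|Z|\le\log x)$, which is at least $1-1/x$. Thus
$\E[e_x(\varsigma T);\varsigma T\in J]\ge1-C\varepsilon$.

We have $e_x(\varsigma T)\le e^{T^2/2}$. By Lemma~\ref{lem:scales}, the event
$\{V\notin\mathcal V\}$ contributes at most $4e^{-x^2+y_+^2/2}\le1/x$ to this
expectation. Each cell that is not heavy contributes at most $Cx^{-7}$, so all
such cells together contribute at most $Cx^{-2}\log^2x$. If
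$\mathcal H_\varsigma$ is the union of the heavy cells of sign $\varsigma$, then
\begin{equation}\label{eq:heavy-mass}
 \E[e_x(\varsigma T);\mathcal H_\varsigma]\ge1-C\varepsilon .
\end{equation}

In particular, there are heavy cells of both signs. Fix one, with parameter
$v$, and put $r=x/v$. At most two applications of Lemma~\ref{lem:same-scale}
show that $|rV-x|\le Cx^{-1}\log x$ on every heavy cell. On
$\mathcal H_\varsigma$, therefore,
\begin{align*}
 \varsigma rS-\frac{r^2V^2}2
 &=\varsigma xT-\frac{x^2}2+(rV-x)(\varsigma T-x)-\frac{(rV-x)^2}2\\
 &\ge\varsigma xT-\frac{x^2}2-\frac{C\log^2x}x .
\end{align*}
By \eqref{eq:heavy-mass},
$\E[e^{\varsigma rS-r^2V^2/2};\mathcal H_\varsigma]\ge1-C\varepsilon$ for both
signs. This proves the first assertion. The second follows because
$r^2V^2\ge3x^2/4$ on $\mathcal H_1$.
\end{proof}

\end{document}
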